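\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lip}{\mathrm{Lip}_\infty}

\begin{document}

\title{Nonlinear stable isomorphism of dual operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the stable isomorphism theorem for dual operator spaces needs neither matrix norms nor linearity, and that it holds with arbitrary distortion. Let $X$ and $Y$ have preduals of density at most $\kappa$, and let $I$ and $J$ be distinct cardinals greater than $\kappa$. Then every $w^*$-continuous coarse equivalence of the Banach spaces $M_{I,J}(X)$ and $M_{I,J}(Y)$ which respects multiplication by $\ii$ up to a bounded error yields a linear $w^*$-continuous complete isomorphism of $M_\kappa(X)$ onto $M_\kappa(Y)$, with no increase in distortion. Distortion one characterises $\Delta$-equivalence. We determine what large square matrix spaces remember about $X$. Examples show that the theorem fails for every other pair of cardinals, and also without $w^*$-continuity.
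\end{abstract}

\section{Introduction}

Morita equivalence entered the theory of operator algebras through the work of Rieffel \cite{rief}. One of its most useful features is that it can be recognised after stabilisation, as Brown, Green and Rieffel \cite{bgr} showed for $\sigma$-unital $C^*$-algebras. For unital dual operator algebras the relation with this feature is the $\Delta$-equivalence of Eleftherakis \cite{ele}, by a theorem of Eleftherakis and Paulsen \cite{ep}. Eleftherakis, Paulsen and Todorov \cite{ept} then dispensed with the product: dual operator spaces $X$ and $Y$ are $\Delta$-equivalent precisely when, for some cardinal $J$, there is a $w^*$-continuous complete isometry of $M_J(X)$ onto $M_J(Y)$. Versions for norm closed operator spaces and for operator systems followed in \cite{ek} and \cite{ekt}. More recently, Koutsonikos-Kouloumpis \cite{kk} treated dual operator systems and showed that the stable isomorphism arising from a TRO-equivalence can be implemented by unitaries. In all these theorems the map between the stabilisations is a linear complete isometry.

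Weaker maps usually carry much less information. A linear isometry cannot tell a von Neumann algebra from its opposite (see \cite{kad}). Lipschitz equivalent Banach spaces need not be isomorphic \cite{al}, even if the equivalence is weakly sequentially continuous in both directions \cite{braga}. On the other hand, Braga and Ch\'avez-Dom\'inguez \cite{bcd} discovered that a map between operator spaces is real affine as soon as all its matrix amplifications obey one and the same coarse estimate.

In this paper we show that, after a suitable stabilisation, a coarse estimate at the first matrix level is enough. Suppose that the preduals of $X$ and $Y$ have density at most $\kappa$, and that $I\neq J$ are cardinals greater than $\kappa$. We prove that a $w^*$-continuous coarse map $f:M_{I,J}(X)\to M_{I,J}(Y)$ with $f(0)=0$ has a $\kappa\times\kappa$ corner which is real linear and completely bounded, with cb-norm at most the large scale Lipschitz constant of $f$. The corner can be chosen so as to respect composition. This gives our main result, Theorem \ref{main}, which extends the theorem of \cite{ept} from linear complete isometries to coarse equivalences of any distortion, with no loss in the constant. In particular, the Banach--Mazur distance between the preduals of $M_{I,J}(X)$ and $M_{I,J}(Y)$ equals the cb-distance between the preduals of $M_\kappa(X)$ and $M_\kappa(Y)$. For separable preduals one may take $I=\aleph_2$ and $J=\aleph_1$; no hypothesis on cardinal arithmetic is needed. These results occupy Section \ref{s2}. In Section \ref{s3} we deduce a theorem of Kadison type for square stabilisations, and we show that our range of cardinals is exact and that our hypotheses on the maps cannot be omitted.

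We now fix some notation. Cardinals are nonzero and also serve as index sets; $\kappa$ is always infinite and $\kappa^+$ is its successor. A map between dual Banach spaces, linear or not, is called {\bf normal} if it is $w^*$-continuous on bounded sets. For real linear maps this is the same as $w^*$-continuity, by the Krein--\v{S}mulian theorem. We write $X\cong Y$ if there is a normal linear complete isometry of $X$ onto $Y$. The symbol $\oplus$ stands for the $\ell^\infty$-direct sum, and $X^{\op}$ is $X$ with the transposed matrix norms. For any map $u$, we let $u^{(n)}$ be its entrywise action on $n\times n$ matrices, and for real linear $u$ we put $\|u\|_{cb}=\sup_n\|u^{(n)}\|$. Background on operator spaces can be found in \cite{bm} and \cite{pisier}.

\section{Coarsely equivalent stabilisations}\label{s2}

Let $X$ be a dual operator space with predual $X_*$. The dual operator space $M_{I,J}(X)$ consists of the matrices $x=(x_p)_{p\in I\times J}$ over $X$ whose finite submatrices are uniformly bounded, and $M_J(X)=M_{J,J}(X)$. A bounded net in $M_{I,J}(X)$ is $w^*$-convergent exactly when it is so entrywise. In particular, every matrix is the $w^*$-limit of the bounded net of its finite rectangular truncations.

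We say that $X$ has {\bf weight at most $\kappa$} if $X_*$ has a norm dense subset of cardinality at most $\kappa$. The $w^*$-topology of each closed ball of $X$ then has a base, and hence a dense subset, of cardinality at most $\kappa$. The space $M_\kappa(X)$ also has weight at most $\kappa$, because the functionals $x\mapsto\omega(x_p)$, $\omega\in X_*$, span a dense subspace of its predual.

\begin{definition}
(i) \cite{ept} Dual operator spaces $X$ and $Y$ are {\bf $\Delta$-equivalent} if they have normal completely isometric representations $\phi$ and $\psi$ for which
$$\phi(X)=\overline{[M_2\psi(Y)M_1^*]}^{w^*},\qquad \psi(Y)=\overline{[M_2^*\phi(X)M_1]}^{w^*}$$
for some ternary rings of operators $M_1,M_2$. Here $[\,\cdot\,]$ is the linear span.

(ii) Let $C\geq1$. We call $X$ and $Y$ {\bf $\Delta_C$-equivalent} if there are a $w^*$-closed subspace $V\subseteq B(H)$ and an invertible $a\in B(H)$ with $\|a\|\|a^{-1}\|\leq C$, such that $X$ is $\Delta$-equivalent to $V$ and $Y$ is $\Delta$-equivalent to $aV$.
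\end{definition}

Our point of departure is \cite[Theorem 2.5]{ept}:

\begin{theorem}\label{ept}
Dual operator spaces $X$ and $Y$ are $\Delta$-equivalent exactly when $M_J(X)\cong M_J(Y)$ for some cardinal $J$.
\end{theorem}

Thus $\Delta$-equivalence is transitive. Since $\|a\|\|a^{-1}\|=1$ forces $a$ to be a multiple of a unitary, $\Delta_1$-equivalence is the same as $\Delta$-equivalence.

The next definition adapts the usual notion of coarse Lipschitz equivalence (see \cite{dl}) to complex dual spaces.

\begin{definition}\label{coarse}
Let $E$ and $F$ be complex dual Banach spaces.

(i) A map $f:E\to F$ is {\bf coarse} if there are positive rationals $L,c$ with
$$\|f(x)-f(x')\|\leq L\|x-x'\|+c,\qquad x,x'\in E.$$
Such a pair $(L,c)$ is called {\bf admissible} for $f$, and $\Lip(f)$ is the infimum of $L$ over all admissible pairs.

(ii) The spaces $E$ and $F$ are {\bf $w^*$-coarsely equivalent with distortion $C$} if there are normal coarse maps $f:E\to F$ and $g:F\to E$ such that $\Lip(f)\Lip(g)\leq C$ and the maps
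$$x\mapsto g(f(x))-x,\qquad y\mapsto f(g(y))-y,\qquad x\mapsto f(\ii x)-\ii f(x)$$
have bounded ranges.
\end{definition}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{main}
Let $X$ and $Y$ be nonzero dual operator spaces of weight at most $\kappa$, let $I$ and $J$ be distinct cardinals greater than $\kappa$, and let $C\geq1$. The following are equivalent:

(i) $X$ and $Y$ are $\Delta_C$-equivalent;

(ii) there is a normal linear bijection $T:M_\kappa(X)\to M_\kappa(Y)$ with $\|T\|_{cb}\|T^{-1}\|_{cb}\leq C$;

(iii) there is a Banach space isomorphism $S:M_{I,J}(X)_*\to M_{I,J}(Y)_*$ with $\|S\|\|S^{-1}\|\leq C$;

(iv) $M_{I,J}(X)$ and $M_{I,J}(Y)$ are $w^*$-coarsely equivalent with distortion $C$.
\end{theorem}

We begin with the easy part, namely that (ii) implies the other conditions. Apply $T$ entrywise to $M_{I,J}(M_\kappa(X))\cong M_{I,J}(X)$ and pass to the preduals; this gives (iii). Taking adjoints, we see that (iii) implies (iv).

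To obtain (i), scale $T$ so that $\|T\|_{cb}=1$, and realise $M_\kappa(X)$ and $M_\kappa(Y)$ as $w^*$-closed subspaces of $B(H_1)$ and $B(H_2)$. On $H_1\oplus H_2$ let
$$V=\{x\oplus Tx:x\in M_\kappa(X)\},\qquad a=C^{-1}1_{H_1}\oplus 1_{H_2}.$$
The maps $x\mapsto x\oplus Tx$ and $y\mapsto C^{-1}T^{-1}y\oplus y$ show that $M_\kappa(X)\cong V$ and $M_\kappa(Y)\cong aV$. By Theorem \ref{ept}, $X$ is $\Delta$-equivalent to $V$ and $Y$ is $\Delta$-equivalent to $aV$.

\bigskip

For the passage from (iv) to (ii) we need some terminology. A {\bf line} of $I\times J$ is a row $\{i\}\times J$ or a column $I\times\{j\}$. A {\bf block} is a finite union of rectangles $A\times B$, no two of which meet a common line. For a block $R$, let $M_R(X)$ be the space of matrices in $M_{I,J}(X)$ supported in $R$. The map $P_R$ which replaces the entries outside $R$ by zero is a normal contractive projection onto $M_R(X)$. The {\bf compression} of a map $f:M_{I,J}(X)\to M_{I,J}(Y)$ is
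$$f_R=P_R\circ f|_{M_R(X)}:M_R(X)\to M_R(Y).$$

Fix a family $\cl F$ of at most $\kappa$ normal coarse maps $f:M_{I,J}(X)\to M_{I,J}(Y)$ with $f(0)=0$. The spaces $X$ and $Y$ may vary with $f$, but all have weight at most $\kappa$.

\begin{theorem}\label{lin}
Suppose that $I$ and $J$ are distinct and greater than $\kappa$. There is a rectangle $R=A\times B$ with $|A|=|B|=\kappa$ such that

(i) $f_R$ is normal and real linear, and $\|f_R\|_{cb}\leq\Lip(f)$, for all $f\in\cl F$;

(ii) $(g\circ f)_R=g_R\circ f_R$ for all composable $f,g\in\cl F$.
\end{theorem}

The proof takes five lemmas. The first three produce many rectangles with property (ii), and the last two show that one of these has property (i).

For $p,q\in I\times J$, write $p\prec q$ if there are $f\in\cl F$ and finitely supported matrices $x,x'$, differing only at $p$, with $f(x)_q\neq f(x')_q$. A set $\Omega\subseteq I\times J$ is {\bf hereditary} if $p\prec q$ and $q\in\Omega$ imply $p\in\Omega$. An {\bf interval} is a difference of two hereditary sets. Arbitrary unions and intersections of hereditary sets are hereditary, so the intersection of two intervals is an interval. Intervals will play the role of Sarason's semi-invariant subspaces \cite{sar}. In the next two lemmas $I$ and $J$ are arbitrary.

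\begin{lemma}\label{dep}
(i) Let $\varphi$ be a $w^*$-continuous scalar function on a closed ball of $M_{I,J}(X)$ and let $\varepsilon>0$. There is a finite set $F\subseteq I\times J$ such that $|\varphi(x)-\varphi(x')|<\varepsilon$ whenever $x,x'$ lie in the ball and agree on $F$.

(ii) For each $q$, the set $\{p:p\prec q\}$ has cardinality at most $\kappa$.

(iii) If $f\in\cl F$ and $x,x'$ agree on a hereditary set $\Omega$, then $f(x)$ and $f(x')$ agree on $\Omega$.

(iv) If a block $R$ is an interval, then $(g\circ f)_R=g_R\circ f_R$ for all composable $f,g\in\cl F$.
\end{lemma}

\begin{proof}
(i) The pairs $(x,x')$ in the ball which agree on $F$ and satisfy $|\varphi(x)-\varphi(x')|\geq\varepsilon$ form a compact set. These sets decrease as $F$ grows and have empty intersection, so one of them is empty.

(ii) Apply (i) to $x\mapsto\omega(f(x)_q)$, for all $f\in\cl F$, all $\omega$ in a dense subset of $Y_*$ of cardinality at most $\kappa$, all integer radii and all rational $\varepsilon>0$. The union of the resulting finite sets has cardinality at most $\kappa$ and contains every $p\prec q$.

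(iii) If $x$ and $x'$ are finitely supported, we pass from one to the other by changing one entry outside $\Omega$ at a time. No such change affects an entry of the image in $\Omega$. The general case follows by truncation and normality.

(iv) Write $R=\Omega'\setminus\Omega$ with $\Omega,\Omega'$ hereditary, and let $x$ be supported in $R$. Since $f(0)=0$, part (iii) shows that $f(x)$ vanishes on $\Omega$. Thus $f(x)$ and $P_Rf(x)$ agree on $\Omega'$. By (iii) again, so do their images under $g$.
\end{proof}

\begin{lemma}\label{cross}
For every line $\ell$, the set $\{p:p\prec q\text{ for some }q\in\ell\}$ can be covered by at most $\kappa$ lines.
\end{lemma}

\begin{proof}
Suppose not. By recursion we find $p_\alpha\prec q_\alpha\in\ell$, for $\alpha<\kappa^+$, with no two $p_\alpha$ on a common line. We shall repeatedly pass to subfamilies of cardinality $\kappa^+$. By Lemma \ref{dep} (ii), we may assume that the $q_\alpha$ are distinct.

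Choose witnesses for the relations $p_\alpha\prec q_\alpha$, together with functionals detecting them, taken from a fixed dense subset of the unit ball of the relevant predual. As $\kappa^+$ is regular, we may assume that there are a single $f\in\cl F$, a single contractive $\omega\in Y_*$, integers $r,s\geq1$ and $\varepsilon>0$ with the following property. For each $\alpha$ there are a matrix $x_\alpha$ with at most $s$ nonzero entries and a matrix $h_\alpha$ supported at $p_\alpha$, both of norm at most $r$, such that
\begin{equation}\label{witness}
\big|\omega\big(f(x+h)_{q_\alpha}-f(x)_{q_\alpha}\big)\big|>\varepsilon
\end{equation}
holds for $(x,h)=(x_\alpha,h_\alpha)$.

Fix $n\in\bb N$ and a base $\cl U$, of cardinality at most $\kappa$, for the $w^*$-topology of the ball of radius $nsr$ in $X$. By normality, there are a finite set $F_\alpha\ni p_\alpha$ and neighbourhoods $U_{\alpha,p}\in\cl U$ of $(x_\alpha)_p$, for $p\in F_\alpha$, such that (\ref{witness}) holds whenever $\|x\|,\|h\|\leq nsr$ and
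\begin{equation}\label{nbhd}
x_p\in U_{\alpha,p},\qquad h_p=(h_\alpha)_p\qquad(p\in F_\alpha).
\end{equation}
By the delta-system lemma \cite[Theorem II.1.6]{kunen}, we may assume that any two of the sets $F_\alpha$ meet in the same finite set $F$. We may assume further that no $p_\alpha$ lies in $F$ and that, for $p\in F$, the set $U_{\alpha,p}$ does not depend on $\alpha$.

Take distinct indices $\alpha_1,\dots,\alpha_n$. Let $x$ agree with $x_{\alpha_1}$ on $F$, agree with $x_{\alpha_k}$ on $F_{\alpha_k}\setminus F$ for each $k$, and vanish elsewhere. It has at most $ns$ nonzero entries, so $\|x\|\leq nsr$. Let $h=\sum_kh_{\alpha_k}$. No two of its nonzero entries share a line, so $\|h\|\leq r$. The pair $(x,h)$ satisfies (\ref{nbhd}), and hence (\ref{witness}), for each $\alpha_k$. The $q_{\alpha_k}$ are distinct points of one line and $\omega$ is completely contractive. Therefore, if $(L,c)$ is admissible for $f$, then
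$$\varepsilon\sqrt n\leq\|f(x+h)-f(x)\|\leq Lr+c.$$
Since $f$, $r$ and $\varepsilon$ were chosen before $n$, this is a contradiction.
\end{proof}

From now until the end of the proof of Theorem \ref{lin} we assume that $I>J>\kappa$. The other case is obtained by interchanging rows and columns.

\begin{lemma}\label{grid}
There are pairwise disjoint sets $A_\alpha\subseteq I$, $\alpha<\kappa^{++}$, and pairwise disjoint sets $B_\beta\subseteq J$, $\beta<\kappa^+$, all of cardinality $\kappa$, such that for each $\alpha$ the rectangle $A_\alpha\times B_\beta$ is an interval for all but at most $\kappa$ values of $\beta$.
\end{lemma}

\begin{proof}
Call a family of lines closed if its union is hereditary. Iterating Lemma \ref{cross} countably many times, we see that any family of at most $\kappa$ lines lies in a closed family of at most $\kappa$ lines. In the same way, by Lemma \ref{dep} (ii), any family of at most $J$ rows lies in a closed family of at most $J$ rows.

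Since $J>\kappa$, we can choose recursively closed families $\cl L_\beta$, $\beta<\kappa^+$, of $\kappa$ lines each, so that $\cl L_\beta$ contains $\kappa$ columns belonging to no earlier family. Let $B_\beta$ be the set of indices of all the columns in $\cl L_\beta$ that belong to no earlier family. Let $S_\beta$ be the interval obtained from the union of $\cl L_\beta$ by removing the unions of the earlier families. Altogether these families contain at most $\kappa^+\leq J$ rows. Choose $I_*\subseteq I$ containing the indices of those rows, with $|I_*|\leq J$ and $I_*\times J$ hereditary. For $i\notin I_*$, we have $(i,j)\in S_\beta$ if and only if $j\in B_\beta$.

Next choose recursively $I_\alpha\subseteq I$, $\alpha<\kappa^{++}$, so that $|I_\alpha|\leq J$, the set $I_\alpha\times J$ is hereditary, and
$$D_\alpha=I_\alpha\setminus\Big(I_*\cup\bigcup_{\gamma<\alpha}I_\gamma\Big)$$
has at least $\kappa$ elements. This is possible because the set being removed has cardinality at most $\kappa^+\cdot J=J<I$. Then $D_\alpha\times J$ is an interval, and hence so is $D_\alpha\times B_\beta=(D_\alpha\times J)\cap S_\beta$.

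Finally, let $\cl N_\alpha$ be a closed family of $\kappa$ lines which contains $\kappa$ rows with index in $D_\alpha$, and let $A_\alpha$ consist of all $i\in D_\alpha$ whose row belongs to $\cl N_\alpha$. For all but at most $\kappa$ values of $\beta$, no column of $\cl N_\alpha$ has its index in $B_\beta$. For such $\beta$, the rectangle $A_\alpha\times B_\beta$ is the intersection of $D_\alpha\times B_\beta$ with the union of $\cl N_\alpha$, so it is an interval.
\end{proof}

Call $(\alpha,\beta)$ {\bf good} if $A_\alpha\times B_\beta$ is an interval. Fix a bijection of each $A_\alpha$ and of each $B_\beta$ with $\kappa$. The rectangle $A_\alpha\times B_\beta$ then determines an inclusion $\iota_{\alpha\beta}:M_\kappa(X)\to M_{I,J}(X)$ and a restriction $P_{\alpha\beta}:M_{I,J}(Y)\to M_\kappa(Y)$. The compression of $f$ becomes $f_{\alpha\beta}=P_{\alpha\beta}\circ f\circ\iota_{\alpha\beta}$.

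\begin{lemma}\label{amp}
There is a good pair $(\alpha,\beta)$ such that
\begin{equation}\label{cc}
\big\|f_{\alpha\beta}^{(n)}(x+h)-f_{\alpha\beta}^{(n)}(x)\big\|\leq L\|h\|+c
\end{equation}
for all $f\in\cl F$, all $(L,c)$ admissible for $f$, all $n$, and all $x,h\in M_n(M_\kappa(X))$.
\end{lemma}

\begin{proof}
Suppose that (\ref{cc}) fails for every good pair. We record each failure by a colour, and then assemble $n^2$ failures of the same colour in one matrix.

For each of the spaces concerned and each $n$, fix a $w^*$-dense subset of every ball of rational radius about zero in $M_n(M_\kappa(X))$, and a norm dense subset of the unit ball of $M_n(M_\kappa(Y))_*$, all of cardinality at most $\kappa$. Given a good pair, there are $f,L,c,n$, rationals $\rho,r>0$, matrices $x,h$ with $\|x\|\leq\rho$ and $\|h\|\leq r$, and a contractive normal functional $\omega$ such that
$$\mathrm{Re}\,\omega\big(f_{\alpha\beta}^{(n)}(x+h)-f_{\alpha\beta}^{(n)}(x)\big)>Lr+c.$$
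By continuity we may take $\omega$, $x$ and $h$ from the fixed dense sets. Write $\omega([y_{kl}])=\sum_{k,l}\omega_{kl}(y_{kl})$ and put
$$\varphi^{\alpha\beta}_{kl}(z)=\mathrm{Re}\,\omega_{kl}(P_{\alpha\beta}f(z)),\qquad z\in M_{I,J}(X).$$
Choose rationals $t_{kl}$ with $\sum_{k,l}t_{kl}>Lr+c$ and
$$t_{kl}<\varphi^{\alpha\beta}_{kl}(\iota_{\alpha\beta}(x_{kl}+h_{kl}))-\varphi^{\alpha\beta}_{kl}(\iota_{\alpha\beta}(x_{kl})).$$
By Lemma \ref{dep} (i), there is a finite set $F_{\alpha\beta}\subseteq I\times J$ such that, for all $k,l$,
\begin{equation}\label{local}
t_{kl}<\varphi^{\alpha\beta}_{kl}(z')-\varphi^{\alpha\beta}_{kl}(z)
\end{equation}
whenever $z$ and $z'$ have norm at most $\rho+r$ and agree on $F_{\alpha\beta}$ with $\iota_{\alpha\beta}(x_{kl})$ and $\iota_{\alpha\beta}(x_{kl}+h_{kl})$, respectively. Put $m=|F_{\alpha\beta}|$ and give $(\alpha,\beta)$ the colour
$$(f,L,c,n,\rho,r,x,h,\omega,(t_{kl}),m).$$
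There are at most $\kappa$ colours.

We now use the standard counting argument for polarized partitions. For each $\alpha$, some colour is taken by infinitely many good pairs $(\alpha,\beta)$. Select such a colour, and a set $G$ of $N=(m+2)n^3$ corresponding values of $\beta$, where $m$ and $n$ are read from the colour. There are at most $\kappa^+$ possible selections and $\kappa^{++}$ values of $\alpha$, so one selection is made infinitely often. Hence there are sets $G'$ and $G$, each with $N$ elements, such that all pairs in $G'\times G$ are good and have the selected colour.

Say that $(\alpha,\beta)\in G'\times G$ interferes with a different pair $(\alpha',\beta')\in G'\times G$ if $F_{\alpha\beta}$ meets $A_{\alpha'}\times B_{\beta'}$. As the rectangles are disjoint, there are at most $mN^2$ instances of interference. Choose $n$-element subsets of $G'$ and $G$ uniformly and independently at random. Two different pairs involve at least three indices, so both lie in the product of the chosen subsets with probability at most $(n/N)^3$. Since $mN^2(n/N)^3<1$, there are distinct $\alpha_1,\dots,\alpha_n\in G'$ and distinct $\beta_1,\dots,\beta_n\in G$ with no interference among the pairs $(\alpha_k,\beta_l)$. Let
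$$z=\sum_{k,l}\iota_{\alpha_k\beta_l}(x_{kl}),\qquad z'=\sum_{k,l}\iota_{\alpha_k\beta_l}(x_{kl}+h_{kl}).$$
Then $\|z\|=\|x\|\leq\rho$ and $\|z'-z\|=\|h\|\leq r$. On $F_{\alpha_k\beta_l}$, each of $z$ and $z'$ agrees with its $(k,l)$ summand. Adding the inequalities (\ref{local}), we obtain
$$Lr+c<\mathrm{Re}\,\omega\big([P_{\alpha_k\beta_l}(f(z')-f(z))]_{k,l}\big)\leq\|f(z')-f(z)\|\leq Lr+c,$$
which is absurd.
\end{proof}

The last lemma is due to Braga and Ch\'avez-Dom\'inguez \cite{bcd}. We include a version of their argument with Hadamard matrices.

\begin{lemma}\label{had}
Let $u$ be a map between operator spaces such that $u(0)=0$ and $\|u^{(n)}(x+h)-u^{(n)}(x)\|\leq L\|h\|+c$ for all $n,x,h$. Then $u$ is real linear and $\|u\|_{cb}\leq L$.
\end{lemma}

\begin{proof}
Let $n$ be a power of $2$, let $E\in M_n$ have all entries equal to $1$, and let $W\in M_n$ be a Hadamard matrix. Thus $\|E\|=n$, while $W$ has entries $\pm1$ and norm $\sqrt n$. For $a,h$ in the domain of $u$, put
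$$b=\tfrac12(u(a+h)+u(a-h))-u(a),\qquad d=\tfrac12(u(a+h)-u(a-h)).$$
Then
$$u^{(n)}(E\otimes a+W\otimes h)-u^{(n)}(E\otimes a)=E\otimes b+W\otimes d,$$
so $n\|b\|\leq\sqrt n(L\|h\|+\|d\|)+c$. Letting $n\to\infty$ gives $b=0$. Thus $u$ preserves midpoints and, as $u(0)=0$, it is additive. Being bounded on the unit ball, it is real linear. Homogeneity now removes the constant $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $R=A_\alpha\times B_\beta$ for the pair given by Lemma \ref{amp}. Compressions of normal maps are normal, so (i) follows from Lemma \ref{had}. Since the pair is good, (ii) follows from Lemma \ref{dep} (iv).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume (iv), and let $f,g$ be as in Definition \ref{coarse}. Subtracting constants from $f$ and $g$ preserves the conditions of that definition, so we may assume that $f(0)=0$ and $g(0)=0$. Apply Theorem \ref{lin} to $\cl F=\{f,g\}$. The map
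$$x\mapsto g_R(f_R(x))-x=P_R\big(g(f(x))-x\big)$$
on $M_R(X)$ is real linear and has bounded range, so it is zero. For the same reason $f_R\circ g_R$ is the identity and $f_R(\ii x)=\ii f_R(x)$. Hence $T=f_R$ satisfies (ii).

Finally, assume (i), with $V$ and $a$ as in the definition. By Theorem \ref{ept}, there is a cardinal $\lambda\geq\kappa$ with $M_\lambda(X)\cong M_\lambda(V)$ and $M_\lambda(Y)\cong M_\lambda(aV)$. Entrywise multiplication by $a$ then shows that (iv) holds for the cardinals $\lambda^{++}$ and $\lambda^+$. The previous paragraph, applied to this pair, gives (ii).
\end{proof}

\begin{remark}
If the condition on $f(\ii x)-\ii f(x)$ is omitted from Definition \ref{coarse}, the same proof shows that (iv) is equivalent to (ii) with a real linear $T$. Also, $\kappa$ cannot be lowered in (ii), as one sees from $X=\bb C$ and $Y=M_\kappa(\bb C)$.
\end{remark}

We record some consequences. In the first three, $X,Y,\kappa,I,J$ are as in Theorem \ref{main}.

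\begin{corollary}\label{one}
The following are equivalent:

(i) $X$ and $Y$ are $\Delta$-equivalent;

(ii) $M_\kappa(X)\cong M_\kappa(Y)$;

(iii) $M_{I,J}(X)_*$ and $M_{I,J}(Y)_*$ are linearly isometric;

(iv) $M_{I,J}(X)$ and $M_{I,J}(Y)$ are $w^*$-coarsely equivalent with distortion $1$.
\end{corollary}

For unital dual operator algebras these conditions also characterise $\Delta$-equivalence as algebras, by \cite[Corollary 2.9]{ept}.

\begin{corollary}
If $d$ denotes the Banach--Mazur distance and $d_{cb}$ its completely bounded analogue, then
$$d\big(M_{I,J}(X)_*,M_{I,J}(Y)_*\big)=d_{cb}\big(M_\kappa(X)_*,M_\kappa(Y)_*\big),$$
and one infimum is attained if and only if the other is.
\end{corollary}

\begin{corollary}
If there is a normal map $f$ of $M_{I,J}(X)$ onto $M_{I,J}(Y)$ which is a uniform homeomorphism for the norms and satisfies $f(\ii x)=\ii f(x)$, then there is a normal linear complete isomorphism between these spaces.
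\end{corollary}

\begin{proof}
Uniformly continuous maps between Banach spaces are coarse. In particular, $f^{-1}$ maps each ball into a ball, so it is normal by $w^*$-compactness. Thus Theorem \ref{main} applies, and we amplify the resulting map $T$.
\end{proof}

\begin{corollary}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $M$ and $N$ be von Neumann algebras of weight at most $\kappa$, and let $I\neq J$ be greater than $\kappa$. If $M_{I,J}(M)$ and $M_{I,J}(N)$ are $w^*$-coarsely equivalent with distortion less than $1+\varepsilon_0$, then $M$ and $N$ are Morita equivalent.
\end{corollary}

\begin{proof}
Ricard and Roydor \cite[Theorem A]{rr} found an absolute $\varepsilon_0>0$ such that von Neumann algebras at cb-distance less than $1+\varepsilon_0$ are $*$-isomorphic. By Theorem \ref{main}, this applies to $M_\kappa(M)$ and $M_\kappa(N)$.
\end{proof}

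\section{Applications and examples}\label{s3}

We first apply Theorem \ref{main} to the square matrices that appear in Theorem \ref{ept}. Transposition is a normal linear isometry of $M_J(X)$ onto $M_J(X^{\op})$, so opposite spaces must enter the answer. We show that for large $J$ they account for the whole loss of information. Afterwards we test the hypotheses of Theorem \ref{main} on examples.

A projection $z$ on a dual operator space $V$ is a {\bf complete $M$-projection} if $V=zV\oplus z^\perp V$ completely isometrically, where $z^\perp=1-z$. These are the projections of the centralizer of $V$, a commutative $W^*$-algebra which acts on $V$ in a separately $w^*$-continuous way and commutes with all left and right multipliers \cite[Chapter 7]{bz}. A sequence of such projections $z_n$ with sum $1$ gives a decomposition $V\cong\bigoplus_nz_nV$. We write
$$V^z=zV\oplus(z^\perp V)^{\op}.$$

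We shall use a theorem of Tarski. A {\bf cardinal algebra} is a set with a zero and a commutative, associative addition of countable families, subject to two axioms:

(R1) if $a+b=\sum_nc_n$, then there are $a_n,b_n$ with $a=\sum_na_n$, $b=\sum_nb_n$ and $c_n=a_n+b_n$;

(R2) if $a_n=b_n+a_{n+1}$ for all $n$, then there is $c$ with $a_n=c+\sum_{k\geq n}b_k$ for all $n$.

\noindent In a cardinal algebra, $a+a=b+b$ implies $a=b$ (\cite[Theorem 2.34]{tarski}; see also \cite{km}).

\begin{lemma}\label{cancel}
Let $V$ and $W$ have weight at most $\kappa$. If $V\oplus V^{\op}\cong W\oplus W^{\op}$, then $W\cong V^z$ for some complete $M$-projection $z$ on $V$.
\end{lemma}

\begin{proof}
Write $V\approx W$ when the conclusion holds. Since complete $M$-projections commute, $V$ and $V^z$ have the same ones. Moreover $(V^z)^e=V^{ze+z^\perp e^\perp}$. It follows that $\approx$ is an equivalence relation, and that every countable direct sum decomposition of $V^z$ comes from one of $V$ with $\approx$-equivalent summands.

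Countable direct sums give a well defined addition on the set of $\approx$-classes of spaces of weight at most $\kappa$. To verify (R1), realise both decompositions in one space and multiply the corresponding projections. To verify (R2), let $U$ represent $a_1$, and choose successively complete $M$-projections $1=e_1\geq e_2\geq\cdots$ on $U$ such that $e_nU$ represents $a_n$ and $(e_n-e_{n+1})U$ represents $b_n$. The class of $(\inf_ne_n)U$ serves as $c$.

We thus have a cardinal algebra, in which $[V]=[V^{\op}]$. The hypothesis gives $[V]+[V]=[W]+[W]$, and so $[V]=[W]$.
\end{proof}

\begin{theorem}\label{square}
Let $X$ and $Y$ be nonzero dual operator spaces of weight at most $\kappa$, and let $J\geq\kappa^{++}$.

(i) If $M_J(X)$ and $M_J(Y)$ are $w^*$-coarsely equivalent with distortion $C$, then $X\oplus X^{\op}$ and $Y\oplus Y^{\op}$ are $\Delta_C$-equivalent. Conversely, the latter condition gives a normal linear isomorphism of $M_J(X)$ onto $M_J(Y)$ with distortion at most $2C$.

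(ii) $M_J(X)$ and $M_J(Y)$ are $w^*$-coarsely equivalent with distortion $1$ if and only if there is a decomposition $X\cong X_1\oplus X_2$, where a summand may be zero, such that $Y$ is $\Delta$-equivalent to $X_1\oplus X_2^{\op}$. In this case there is a normal linear isometry of $M_J(X)$ onto $M_J(Y)$.
\end{theorem}

\begin{proof}
(i) Let $\cl F=\{f,g\}$ implement the equivalence, with $f(0)=0$ and $g(0)=0$. Applying Lemmas \ref{dep} (ii) and \ref{cross} countably many times, we find $A\subseteq J$ of cardinality $\kappa^+$ such that both $A\times A$ and $(A\times J)\cup(J\times A)$ are hereditary. Put $A'=J\setminus A$. The block
$$R=(A'\times A)\cup(A\times A')$$
is an interval. By Lemma \ref{dep} (iv), $f_R$ and $g_R$ implement a $w^*$-coarse equivalence of $M_R(X)$ and $M_R(Y)$ with distortion $C$. Transposing the second summand identifies
$$M_R(X)=M_{A',A}(X)\oplus M_{A,A'}(X)$$
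with $M_{A',A}(X\oplus X^{\op})$, normally and isometrically, and likewise for $Y$. Since $|A'|>|A|>\kappa$, Theorem \ref{main} applies.

Conversely, Theorem \ref{main} (ii) gives a normal linear isomorphism of $M_J(X\oplus X^{\op})$ onto $M_J(Y\oplus Y^{\op})$ with distortion at most $C$. The first space is normally isometric to $M_J(X)\oplus M_J(X)$. Placing one matrix above the other maps this sum onto $M_{J\sqcup J,J}(X)\cong M_J(X)$ with distortion at most $\sqrt2$. The same holds for $Y$, which gives the bound $2C$.

(ii) Suppose that the distortion is $1$, and put $V=M_\kappa(X)$ and $W=M_\kappa(Y)$. Transposition gives $M_\kappa(X^{\op})\cong V^{\op}$, so (i) and Corollary \ref{one} yield $V\oplus V^{\op}\cong W\oplus W^{\op}$. By Lemma \ref{cancel}, $W\cong V^z$ for some $z$. As $z$ commutes with left and right multiplication by the scalar matrix units, it acts entrywise by a complete $M$-projection $z_0$ on $X$. With $X_1=z_0X$ and $X_2=z_0^\perp X$, we get $M_\kappa(Y)\cong M_\kappa(X_1\oplus X_2^{\op})$, and Theorem \ref{ept} applies.

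Conversely, given such a decomposition, Corollary \ref{one} implies that $M_J(Y)\cong M_J(X_1)\oplus M_J(X_2^{\op})$. Transposing the second summand gives a normal linear isometry onto $M_J(X)$.
\end{proof}

We do not know whether Theorem \ref{square} remains true for $J=\kappa^+$. For Theorem \ref{main} no case is left open: Examples \ref{connes} and \ref{small} show that it fails whenever $I=J$ or $\min(I,J)\leq\kappa$.

\begin{example}\label{connes}
Connes \cite{connes} constructed a type III factor $N$ with separable predual which is not $*$-isomorphic to $N^{\op}$. Since $M_{\aleph_0}(N)\cong N$, and completely isometric von Neumann algebras are $*$-isomorphic, Corollary \ref{one} shows that $N$ and $N^{\op}$ are not $\Delta$-equivalent. Yet $M_J(N)$ and $M_J(N^{\op})$ are normally isometric for every $J$. So the hypothesis $I\neq J$ is needed.

Moreover, for all $I$ and $J$, the map $(x_p)\mapsto(x_p^*)$ is a normal conjugate linear isometry of $M_{I,J}(N)$ onto $M_{I,J}(N^{\op})$. So the condition on $f(\ii x)-\ii f(x)$ is needed as well.
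\end{example}

For the remaining examples, let $Z=MAX(\ell^2)$, realised as a $w^*$-closed subspace of some $B(K)$, and let $Z_n=MAX(\ell^2_n)\subseteq Z$. The coordinate projection of $Z$ onto $Z_n$ is normal and completely contractive. Junge and Pisier \cite{jp} proved that the exactness constant of $Z_n$, that is, the infimum of its cb-distances to subspaces of matrix algebras, tends to infinity with $n$. We write $H^c$ for a Hilbert space $H$ with its column structure.

\begin{lemma}\label{exact}
Let $X$ and $Y$ be dual operator spaces. Suppose that $Z$ is the range of a normal completely contractive projection on $X$, and that $Y$ embeds completely isometrically in $\ell^\infty(S,H^c)$ for some set $S$ and Hilbert space $H$. Then $X$ and $Y$ are not $\Delta_C$-equivalent for any $C$.
\end{lemma}

\begin{proof}
Otherwise Theorem \ref{main} gives, for some $\kappa$ and each $n$, normal linear maps $u:Z_n\to M_\kappa(Y)$ and $v:M_\kappa(Y)\to Z_n$ with $vu=\mathrm{id}$ and $\|u\|_{cb}\|v\|_{cb}\leq C$. As $F$ runs through the finite subsets of $\kappa$, the maps $vP_{F\times F}u$ converge to the identity of the finite dimensional space $Z_n$. One of them therefore has an inverse of cb-norm at most $2$. With $m=|F|$, it follows that $Z_n$ is at cb-distance at most $2C$ from a subspace $E$ of
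$$M_m(Y)\subseteq\ell^\infty(S,B(\bb C^m,H^m)).$$
For each $s\in S$, the ranges of the operators $e(s)$, $e\in E$, span a space of dimension at most $nm$. Hence $E$ embeds completely isometrically in the nuclear $C^*$-algebra $\ell^\infty(S,M_{nm})$, and so has exactness constant $1$ \cite[Chapter 17]{pisier}. Thus every $Z_n$ has exactness constant at most $2C$, a contradiction.
\end{proof}

\begin{example}\label{small}
Let $J\leq\kappa$ and let $I$ be arbitrary. We construct $X$ and $Y$ of weight at most $\kappa$ such that $M_{I,J}(X)$ and $M_{I,J}(Y)$ are normally and linearly isometric, while $X$ and $Y$ are not $\Delta_C$-equivalent for any $C$.

Let $S_1$ and $S_2$ be the sets of finitely supported unit vectors $\eta\in\ell^2_J$ and $\xi\in\ell^2_J(K)$, respectively. Let $X\subseteq\ell^\infty(S_1,Z)$ consist of the bounded functions of the form $\eta\mapsto\sum_k\eta_kz_k$. Let $Y\subseteq\ell^\infty(S_2,K^c)$ consist of the bounded functions of the form $\xi\mapsto\sum_jz_j\xi_j$. In both cases the coefficients are taken from $Z$. The space $X$ is $w^*$-closed, and so is $Y$, being the image of $M_{1,J}(Z)$ under a normal isometry. On bounded sets both $w^*$-topologies are given by $w^*$-convergence of the coefficients, so both spaces have weight at most $\kappa$.

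A family $(z_{ijk})$ in $Z$, indexed by $I\times J\times J$, can be read as a matrix over $X$ with $(i,j)$ entry $(z_{ijk})_k$, or as a matrix over $Y$ with $(i,k)$ entry $(z_{ijk})_j$. In either reading it defines a bounded matrix exactly when
$$\sup_{\eta\in S_1,\ \xi\in S_2}\Big(\sum_i\Big\|\sum_{j,k}\eta_kz_{ijk}\xi_j\Big\|^2\Big)^{1/2}$$
is finite, and this number is its norm. This gives the required isometry. Keeping a single coefficient defines a normal completely contractive projection of $X$ onto a copy of $Z$, so Lemma \ref{exact} applies.

The case $I\leq\kappa$ follows by transposing and passing to opposite spaces.
\end{example}

\begin{example}
Normality cannot be omitted from Theorem \ref{main} (iv), even for linear maps and separable reflexive $X$ and $Y$, where no choice of predual is involved.

Let $Y$ be the $\ell^2$-sum of the finite dimensional Banach spaces $M_{1,n}(Z_n)\subseteq B(K^n,K)$. Let $S$ be the set of sequences $\xi=(\xi_n)$ of unit vectors $\xi_n\in K^n$. Give $Y$ the operator space structure induced by the isometry
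$$Y\to\ell^\infty(S,\ell^2(K)^c),\qquad (y_n)\mapsto\big(\xi\mapsto(y_n\xi_n)_n\big).$$
Then $Y$ and $X=Y\oplus Z$ are separable and reflexive. By Lemma \ref{exact}, they are not $\Delta_C$-equivalent for any $C$. We claim that $M_{I,J}(X)$ and $M_{I,J}(Y)$ are isomorphic Banach spaces for all infinite $I\geq J$.

By the definition of the matrix norms, $M_{I,1}(Y)$ is isometrically the $\ell^2$-sum of the spaces $M_{I,n}(Z_n)$. Put $E=M_{I,J}(Z)$. For a nonempty finite set $F\subseteq J$, let $Q_F:E\to M_{I,F}(Z_{|F|})$ keep the columns in $F$ and project their entries onto $Z_{|F|}$. These maps are contractions, and $Q_Fz\to z$ in the $w^*$-topology. Hence the map $z\mapsto(Q_Fz)_F$ into $\bigoplus_FM_{I,F}(Z_{|F|})$ has a contractive left inverse, namely the $w^*$-limit along an ultrafilter refining the order filter.

It follows that $E$ is isomorphic to a complemented subspace of $\ell^\infty(J,M_{I,1}(Y))$. Since $|\bb N\times J|=J$, the same is true of $\ell^\infty(\bb N,E)$. In turn, $\ell^\infty(J,M_{I,1}(Y))$ is the block diagonal of $M_{I\times J,J}(Y)\cong M_{I,J}(Y)$, and is complemented there. As $\ell^\infty(\bb N,E)\oplus E$ is isomorphic to $\ell^\infty(\bb N,E)$, we conclude that $M_{I,J}(Y)$ is isomorphic to $M_{I,J}(Y)\oplus E=M_{I,J}(X)$.
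\end{example}

\end{document}
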